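# Resonance-assisted decay from a driven well: line shapes and the halving of the Gamow exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle in a periodically driven sinusoidal well escapes at a rate that peaks at the classical nonlinear resonances. We compute this rate in closed form, with a proved error bound, in the semiclassical limit at fixed photon energy and weak drive. The formula holds for any fixed number of photons and uniformly across the top of the barrier. For most frequencies, a drive as weak as a power of $\hbar$ reduces the Gamow exponent to one half of its value, up to a term of the order of the photon energy. We also obtain the heights of isolated narrow peaks.

## I. Introduction

Tunneling between regular tori [1] reacts strongly to the loss of integrability. Its rate can change by orders of magnitude under a small change of parameters, an effect first ascribed to chaotic states [2] and later also to nonlinear resonances [3]. Ashkenazy, Bonci, Levitan and Roncaglia [4] found the same behavior in the decay from a driven well. They predicted the positions of the peaks by adding one quantum correction to the classical resonance condition. Their argument ignores the continuum and does not give the rate itself.

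The theory of resonance-assisted tunneling has since supplied rates. It replaces the dynamics near a resonance by an integrable model, which is treated perturbatively [5,6], diagonalized [7], or solved by complex paths [8]. The agreement with numerical data is often very good, but the approximations are not controlled. For example, moving the absorbing region, which is an input, can change the rate by up to two orders of magnitude [8]. The origin of the enhancement, and the baseline against which to measure it, are still debated [9]. Rigorous results exist for weakly driven systems at fixed $\hbar$ [10] and for phase-space tunneling in special two-channel models [11]. We know of none that gives a multiphoton resonance-assisted rate.

Here we derive such a rate for the Hamiltonian of Ref. [4], keeping the continuum and all orders in the drive. The photon energy $\hbar\Omega$ is held fixed as $\hbar\to0$. This scaling suits Ref. [4], where $\hbar\Omega$ is about half the barrier height. The drive amplitude is at most a power of $\hbar$.

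Two older ideas enter. High-frequency transitions are governed by a singularity of the orbit in complex time, as in Landau's method and its application to driven tunneling by Ivlev and Mel'nikov [12]. A localized interaction can be combined with free round trips, as in the quantum-defect theory and the Kepler map of Rydberg atoms [13]. In our case the round trip is made in the complex plane, where all exponentially small amplitudes have comparable size and the errors can be bounded.

## II. The model: classical dynamics

The particle is free for $|q|>\pi$. For $|q|\le\pi$,

$$H=H_0+\epsilon[1-\cos(2q-\Omega t)],\qquad H_0=\tfrac12p^2+V,\qquad V=2V_0\sin^2q. \tag{1}$$

The barriers at $q=\pm\pi/2$ have height $E_b=2V_0$. We write $J(E)$ and $T(E)=2\pi/\omega_0(E)$ for the action and period in the central well. For $E>0$ define

$$\tau(E)=\int_{-\infty}^{\infty}\frac{dy}{\sqrt{2E+4V_0\sinh^2y}},\qquad S(E)=\int_E^{E_b}\tau(E')\,dE'. \tag{2}$$

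The substitution $\sinh y=\cot\phi$ gives $\tau=\mathbf K(k')/\sqrt{V_0}$, where $\mathbf K$ is the complete elliptic integral and $k'^2=1-E/E_b$. For $E<E_b$, the substitution $\cos q=k'\sin\phi$ gives the same value for the imaginary time spent under a barrier. Hence $S$ is the barrier action, and the undriven rate has the exponent $2S$. Above the barrier $S$ is negative.

An orbit thus reaches $q=\pm i\infty$ in half the imaginary time that it needs to tunnel. This is the origin of the halving found below.

## III. The model: quantum dynamics

A Floquet resonance is a solution $e^{-i(E+\epsilon)t/\hbar}\sum_m\Psi_m(q)e^{-im\Omega t}$ that is outgoing in every channel. With $\Delta=\hbar\Omega$ and $k_m=\sqrt{2(E+\epsilon+m\Delta)}$, this means

$$(H_0-E-m\Delta)\Psi_m=\tfrac\epsilon2\left(e^{2iq}\Psi_{m-1}+e^{-2iq}\Psi_{m+1}\right),\qquad \mathcal B\Psi_m:=(\hbar\Psi_m'\mp ik_m\Psi_m)\big|_{\pm\pi}=0. \tag{3}$$

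Closed channels decay outside the well. By Green's identity the rate $\Gamma=-2\,\mathrm{Im}E/\hbar$ obeys

$$\Gamma\sum_m\int_{-\pi}^{\pi}|\Psi_m|^2dq=\sum_m\mathrm{Re}\,k_m\left(|\Psi_m(\pi)|^2+|\Psi_m(-\pi)|^2\right). \tag{4}$$

The answer will involve two functions of the undriven problem. Put $\kappa=\sqrt{V_0}/\hbar$, $a=(E-V_0)/\hbar^2$ and $\xi=\kappa e^{-iq}$. With $u=\xi^{-1/2}v$, the equation $H_0u=Eu$ becomes
$$v_{\xi\xi}=[1+(2a-\tfrac14)\xi^{-2}+\kappa^4\xi^{-4}]\,v.$$
The Liouville–Green (WKB) error bounds [14] give a solution, entire in $q$, with

$$\chi(q)=(2\xi)^{-1/2}e^{-\xi+a/\xi}\left[1+O\!\left(\frac1{|\xi|}+\frac{(1+|E|)^2}{\hbar^4|\xi|^3}\right)\right],\qquad|\mathrm{Re}\,q|\le\pi. \tag{5}$$

This holds, together with its derivative, whenever the error term is small.

Let $\chi_j^\pm(q)=\chi(\pm(q-j\pi))$ and $[f,g]=fg'-f'g$. Equation (5) gives $[\chi_0^\pm,\chi_1^\pm]=-1$. Define $w(E)$ and $r(E)$ by

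$$iw=[\chi_0^-,\chi_0^+],\qquad 1/r=[\chi_0^-,\chi_1^+]. \tag{6}$$

Taking Wronskians, one verifies

$$\chi_0^++r\chi_0^-=iwr\chi_1^+,\qquad\chi_1^-+r\chi_1^+=iwr\chi_0^-. \tag{7}$$

Such relations are well known for the Mathieu equation [15]. Their *mirror images* follow from $q\to-q$, which exchanges $\chi_j^\pm$ and $\chi_{-j}^\mp$.

For real $E$, $w$ is real and $\chi_j^\pm$ carries the current $\pm\hbar w/2$. Thus $r$ is the reflection amplitude of one barrier. Current conservation along $\mathrm{Re}\,q=\pi/2$ gives $|r|^{-2}=1+w^2$. On compact subsets of $(0,E_b)$, ordinary WKB theory gives

$$w=e^{-S/\hbar}[1+O(\hbar)],\qquad r^2=-e^{2\pi iJ/\hbar}[1+O(\hbar)]. \tag{8}$$

The first formula also holds at and above $E_b$, since there is no turning point on the imaginary axis.

Put $\theta=\arg r$. The *levels* $e_n$ are the positive energies at which $\sin\theta=0$. We start from a level $e$ and write $E_m=e+m\Delta$. The symbols $w_m,r_m,\theta_m$ denote values at $E_m$, and $T=T(e)$.

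Finally, let $\tan z=\sum t_jz^j$ and

$$F_m=\sum_{0=l_0<l_1<\dots<l_\nu=m}\ \prod_{i=1}^{\nu}t_{l_i-l_{i-1}}\prod_{i=1}^{\nu-1}\cot\theta_{l_i}. \tag{9}$$

For instance, $F_1=1$, $F_2=\cot\theta_1$ and $F_3=\cot\theta_1\cot\theta_2+\frac13$.

Let $\Delta$ range over a fixed interval $[\Delta_1,\Delta_2]\subset(0,\infty)$. Fix $\delta\in(0,\Delta_1)$ so small that $S(E_b-\delta)\le|S(E_b-\delta+\Delta_1)|$. Assume $\delta\le e\le E_b-\delta$, and let $N$ be the first $m$ with $E_m>E_b-\delta$.

**Theorem 1.** *For every $K>0$ there is an $M$ with the following property. For small $\hbar$, for $0<\epsilon\le\hbar^M$, and for all $\Omega$ outside a set of measure at most $\hbar^K$, the level $e$ continues to a single Floquet resonance, whose rate is*

$$\Gamma=\frac{2w_0^2}{T}\left[1+O(\hbar^{1/2})\right]+\frac{4w_0}{T}\sum_{m=1}^{N}\frac{b^{2m}}{w_m}\,\frac{1-|r_m|^4}{|1-r_m^2|^2}\left[F_m^2+O\!\left(\frac{\hbar^{1/2}}{\prod_{0<l<m}\sin^2\theta_l}\right)\right], \tag{10}$$

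*where $b=\pi\epsilon\Omega/(2\hbar V_0)$.*

The first term is Gamow's rate. The $m$th term describes escape after the absorption of $m$ photons.

## IV. A semiclassical analysis

This section proves Theorem 1. We write $u\lesssim v$ if $|u|\le\hbar^{-C}v$, where $C$ does not depend on $\hbar$, $\epsilon$ or the order of perturbation. The symbol $O(\cdot)$ hides only constants. The exponent $M$ is chosen last.

### A. Static bounds

**Lemma 1.** *Let $\hbar^2u''=Qu$ on an interval of length $O(\ln\hbar^{-1})$, where $Q\lesssim1$ is real and has a bounded number of monotone pieces. Put $A=\hbar^{-1}\int Q_+^{1/2}$. The transfer matrix has norm $\lesssim e^A$. If $Q\ge0$ and initially $u,u'\ge0$, then $|u|+|u'|$ grows by a factor $\gtrsim e^A$.*

*Proof.* Let $\alpha=(|Q|+\hbar^2)^{1/2}$. The logarithmic derivative of $(\hbar^2|u'|^2+\alpha^2|u|^2)^{1/2}$ has modulus at most $Q_+^{1/2}/\hbar+1+|\alpha'|/\alpha$. In the second case, that of $\hbar u'+\alpha u$ is at least $\alpha/\hbar-1-|\alpha'|/\alpha$. Finally, $\int|\alpha'|/\alpha=O(\ln\hbar^{-1})$. ∎

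Write $q=x+iy$ and $R=\kappa e^Y$. The *frame* consists of the *inner lines* $x=\pm\pi/2$, the *outer lines* $x=\pm\pi$ (all with $|y|\le Y$), and the *top* and *bottom* $y=\pm Y$, $|x|\le\pi$. We use $R=\hbar^{-3}$ for $|E|=O(1/\hbar)$, or $R=\hbar^{-2}$ for bounded $E$. In both cases $a/R=O(1)$, and (5) holds on the top and bottom.

On an inner line, $Q=2(E-E_b\cosh^2y)$ is positive on at most one interval. By Lemma 1 the transfer matrix of the whole line has norm $\gtrsim e^A$. In the bases $\chi_{0,1}^\pm$ at its two ends, its entries have moduli $1/|r|$ and $|w|$. Therefore $r\lesssim e^{-A}$, and on $x=\pi/2$

$$r\chi_1^+\lesssim1,\qquad r\chi_0^-\lesssim1,\qquad r\chi_1^+(y)\chi_0^-(y')\lesssim1\quad(y\ge y'). \tag{11}$$

On an outer line, $Q=2(E+E_b\sinh^2y)$. Let $A_E(y,y')=\hbar^{-1}\int_y^{y'}Q_+^{1/2}$, which increases with $E$. Lemma 1 gives

$$\chi_1^\pm(\pi\pm iy)\lesssim e^{A_E(y,Y)-R},\qquad w\gtrsim e^{A_E(-Y,Y)-2R}\quad(E\ge0). \tag{12}$$

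The first bound holds for all $E$. For the second, evaluate the Wronskian at $y=-Y$, where its two terms have the same sign.

### B. The perturbation series

Call a channel $m\ne0$ *nonresonant* if

$$|1-r_m^2|\ge\hbar^L\ \text{ when }|m|\le2/\hbar,\qquad\mathrm{dist}(E_m,\Sigma)\ge\hbar^L\ \text{ when }E_m\le E_b+1. \tag{13}$$

Here $\Sigma$ consists of $0$ and the Neumann eigenvalues of $H_0$ on $[-\pi,\pi]$. Only $O(1/\hbar)$ of these matter.

Green's identity for $\overline{\chi_1^+}$ and $\partial_E\chi_1^+$ on the infinite line $x=\pi/2$ gives $|\theta'|=2\hbar^{-2}\int|r\chi_1^+|^2dy$. By (5), (7) and (11), $1\lesssim|\theta'|\lesssim1$. Since $|1-r^2|\ge|\sin\theta|$, the frequencies for which some channel violates (13) have measure at most $\hbar^{L-C}$, with $C$ independent of $L$. We fix $L=K+C$ and discard them.

**Lemma 2.** *In a nonresonant channel, the problem $(H_0-E_m)u=f$, $\mathcal Bu=\sigma$ on $[-\pi,\pi]$ has a unique solution, and $\|u\|_\infty\lesssim\|f\|_\infty+|\sigma|$. If $f=0$ and $E_m\ge\delta$, then $u(\pm\pi)=O(|\sigma|)$.*

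*Proof.* For $E_m<0$ the quadratic form is coercive. For $E_m>0$, let $u_\partial$ be the pair of boundary values. Green's identity gives
$$k_m|u_\partial|^2\le|\sigma||u_\partial|+2\hbar^{-1}\|u\|_2\|f\|_2.$$
Also $\|u\|_\infty\lesssim\|f\|_\infty+|\sigma|+|u_\partial|$. This follows from the Neumann resolvent if $E_m\le E_b+1$, and from the proof of Lemma 1 otherwise. The two inequalities give both claims. ∎

The upper bound of Lemma 1 tolerates a complex change of $Q$ of size $\hbar^2$. By Cauchy's estimate and Neumann series, all the bounds above survive when $E_m$ is moved by at most $2\varrho$, where $\varrho=\hbar^{L'}$ and $L'$ is large.

Channel $0$ is the textbook Gamow problem. The solution with $\mathcal Bu=0$ at $q=\pi$ is $\chi_1^++\eta\chi_1^-$, with $\eta=O(\hbar)$. By (7), this replaces $r$ by $\tilde r=r-\eta w^2r^2/(1-\eta r)$. The equations $r^2=1$ and $\tilde r^2=1$ have simple roots $e_*$ and $\tilde e$ at distance $\lesssim w_0^2$ from $e$.

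Let $\psi_0$ and $\varphi$ be the function $(\chi_0^+\pm\chi_0^-)/(iw)$ at $e_*$ and at $\tilde e$, with the sign of $r(e_*)$. Then $\psi_0=r\chi_1^+=\chi_{-1}^-$, and $\varphi$ is the static Gamow state. The WKB formulas give

$$\|\varphi-\psi_0\|_\infty\lesssim w_0^{1/2},\qquad\|\varphi\|_2^2\simeq\frac{\hbar T}{2w_0},\qquad|k_0||\varphi(\pm\pi)|^2\simeq\frac{\hbar w_0}2, \tag{14}$$

with relative errors $O(\hbar^{1/2})$. They also show that the resolvent of channel $0$ and $(1-r^2)^{-1}$ are $\lesssim1$ on the circle $|E-\tilde e|=\varrho$.

For $E$ on this circle and a *path* $0=m_0,m_1,\dots,m_\nu$ with steps $\pm1$, define

$$u_0=\varphi,\qquad(H_0-E-m_j\Delta)u_j=\tfrac\epsilon2e^{2i(m_j-m_{j-1})q}u_{j-1},\qquad\mathcal Bu_j=0. \tag{15}$$

Let $\Psi(E)$ be the sum over all paths of $u_\nu$, placed in channel $m_\nu$. Each step costs $\epsilon\hbar^{-C}$, so the sum converges for large $M$.

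Eliminating the channels $m\ne0$ perturbs channel $0$ by a holomorphic operator of norm $\lesssim\epsilon^2$. By the operator Rouché theorem [16], a holomorphic perturbation that is relatively small on a contour preserves the number of enclosed eigenvalues. So the disc contains exactly one resonance.

The function $\Psi(E)/(E-\tilde e)$ solves (3) with holomorphic source and boundary data. Its contour integral, which is the mean of $\Psi$ over the circle, is therefore the resonant state. Its norm is $\|\varphi\|_2[1+O(\hbar)]$. It remains to find its boundary values.

### C. Exponential bounds for every path

Define a weight $\rho_E$ on the frame, even under $q\to-q$. For $x\ge0$ it equals $1$ on the inner line, $e^{R\cos x}$ on the top and $e^{R|\cos x|}$ on the bottom. On the outer line,

$$\rho_E(\pi+iy)=\begin{cases}e^{A_E(y,Y)-R},&E\le E_b,\\ e^{R-A_E(-Y,y)},&E>E_b.\end{cases} \tag{16}$$

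The number $\gamma(E)=\rho_E(\pi)$ increases below $E_b$ and decreases above it. By (2) it is comparable to $e^{-|S|/2\hbar}$ on compact subsets of $E>0$. We put $\gamma_m=\gamma(E_m)$.

For entire $f$, let $\psi=G_Ef$ be the entire solution of $(H_0-E)\psi=f$ with
$$x_1^+(\pi+iY)=x_{-1}^-(-\pi-iY)=0,\qquad\text{where }x_j^\pm=[\chi_j^\pm,\psi].$$
By (7), it exists and is unique if $r^2\ne1$.

**Lemma 3.** *Suppose $(1-r^2)^{-1}\lesssim1$ and $|f|\le\rho$ on the frame, where $\rho$ is a maximum of weights $\rho_{E'}$. Then $\psi,\psi'\lesssim\max(\rho,\rho_E)$.*

*Proof.* We have $(x_j^\pm)'=-2\hbar^{-2}\chi_j^\pm f$ and

$$\psi=r(x_0^-\chi_1^+-x_1^+\chi_0^-)=x_1^\pm\chi_0^\pm-x_0^\pm\chi_1^\pm=\frac{x_1^-\chi_1^+-x_1^+\chi_1^-}{iw}. \tag{17}$$

The same expressions give $\psi'$ when each $\chi$ is replaced by $\chi'$.

By (5), $x_1^+\lesssim e^{2R\cos x}$ on the right half of the top. Then (7) and (11) give
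$$x_0^+(\tfrac\pi2+iY)+r\,x_0^-(\tfrac\pi2-iY)\lesssim1,$$
and the mirror image holds too. Between the inner lines, $x_0^+$ changes by $\lesssim1$ along the top, and $x_0^-$ changes by $\lesssim1$ along the bottom. Going once around this rectangle gives $(1-r^2)x_0^\pm\lesssim1$ at the upper and lower corners, respectively.

The first form in (17), with (11), now bounds $\psi$ on the inner line. The second form bounds it on the top. It also bounds it on the bottom, where we integrate both coefficients from $\frac\pi2-iY$.

On the outer line, first let $E\le E_b$. We solve the Cauchy problem from the top, where the data are $\lesssim e^{-R}$. The kernel is $\lesssim e^{A_E(y,y')}$ for $y<y'$. Its product with $\rho_{E'}(y')$ is $\lesssim\rho_{E'}(y)$ if $E'\ge E$, and $\lesssim\rho_E(y)$ otherwise.

For $E>E_b$ we use the last form in (17). We integrate $x_1^+$ from the top and $x_1^-$ from the bottom, where $x_1^-\lesssim1$. By (12) the homogeneous term is $\lesssim\rho_E$ and the kernel is $\lesssim e^{-|A_E(y,y')|}$. For $y'>y$ we use $\rho_{E'}(y')\le\rho_{E'}(y)$. For $y'<y$, the kernel times $\rho_{E'}(y')$ is $\lesssim\rho_{E'}(y)$ if $E'\le E$, and $\lesssim\rho_E(y)$ otherwise. The left half is the mirror image. ∎

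Now repeat (15) with $G$ in place of the true resolvent, starting from $\psi_0\lesssim\rho_e$. Call the result $\psi_j$. For paths of length $\nu\le1/\hbar$, Lemma 3 with $R=\hbar^{-3}$ bounds the Cauchy data of $\psi_j$ at $\pm\pi$.

The differences $d_j=u_j-\psi_j$ obey the differential equations in (15), with $\mathcal Bd_j=-\mathcal B\psi_j$. Induction with Lemma 2 and (14) gives

$$|\psi_\nu(\pm\pi)|+\|d_\nu\|_\infty\lesssim(\epsilon\hbar^{-C})^\nu\max_j\gamma_{m_j}. \tag{18}$$

Longer paths contribute $\lesssim(\epsilon\hbar^{-C})^{1/\hbar}w_0^{-1/2}\ll\epsilon\gamma_0$ in total.

Call the paths $0,1,\dots,m$ with $m\le N$ *direct*. Any other path that visits a channel $l\in[0,N]$ has at least $l+1$ steps. Moreover, $\gamma_l\le\gamma_0$ for $l<0$, and $\gamma_l=O(\gamma_N)$ for $l>N$ by the choice of $\delta$. Thus all indirect paths together contribute

$$\lesssim\epsilon\sum_{l=0}^N\epsilon^l\gamma_l \tag{19}$$

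to the outgoing amplitudes.

The direct terms are holomorphic in the disc, so their mean is their value at $\tilde e$. Replacing $\tilde e$ by $e$ changes them by $\lesssim\epsilon w_0^{3/2}$, which is within (19).

### D. The direct paths

We now take $R=\hbar^{-2}$, for which (18) still holds, and $\psi_m=\frac\epsilon2G_{E_m}(e^{2iq}\psi_{m-1})$. Put
$$B_m=b^m\prod_{l=1}^m|1-r_l^2|^{-1}.$$
An error in channel $m$ is called *small* if it is $O(\hbar^{1/2}bB_{m-1})$.

Let $\zeta=\kappa e^{iq}$, and let the *zone* be the part of the frame where $|\zeta|\ge\hbar^{-3/2}$. The inner lines enter it at $q_R$ and $q_L$, where $\zeta=\pm i\hbar^{-3/2}$. Let $X_m$ be the value of $x_0^-$ for $\psi_m$ at $q_R$. Then $X_0=1$.

**Size.** For $m<N$ the frame contains no turning point. Each $\chi$ then obeys the bound used in Lemma 3 with $\hbar^{-C}$ replaced by $O(h)$, where $h=(\kappa\cosh y)^{-1/2}$. The integrals in that proof involve the measure $\epsilon\hbar^{-2}h^2|e^{2iq}dq|$, which is $O(\epsilon|d\zeta|)$ for $y\le0$. Its total mass is $O(b)$, and its mass outside the zone is $O(\hbar^{1/2}b)$. Hence $\psi_m=O(B_mh\rho_{E_m})$, and integrals outside the zone are small.

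For $m=N$, turning points may lie on the inner lines, at bounded $y$. There we need only $u=O(1)$ for $u=r\chi_1^+$ and $u=r\chi_0^-$. This makes their integrals $O(\epsilon\hbar^{-3/2}B_{N-1})$, which is again small.

To prove $u=O(1)$, let $y_t$ be the positive turning point, or $0$ if there is none. The quantity $\hbar^2|u'|^2+|Q||u|^2$ is $O(\hbar)$ at a fixed large $|y|$, and it decreases as $|y|\downarrow y_t$. Since $|Q|\ge c(|y|-y_t)^2$, we get $u=O(1)$ for $|y|\ge y_t+\hbar^{1/2}$. The bound $u'=O(\hbar^{-1/2})$ extends this to $|y|=y_t$. Between the turning points, $|u|^2$ is convex.

Applying (7) on the right inner line now gives, up to small errors,

$$x_0^+(\tfrac\pi2+iY)=-r_mX_m,\qquad x_1^-(q_R)=iw_mr_mX_m. \tag{20}$$

**The reflected wave.** Put $\vartheta_m=\zeta-a(E_m)/\zeta$ and $\beta=\Delta/\hbar^2$. In the zone, (5) gives with relative error $O(\hbar^{1/2})$
$$\chi_0^-\simeq(2\zeta)^{-1/2}e^{-\vartheta_m},\qquad\pm\chi_{\mp1}^-\simeq-i(2\zeta)^{-1/2}e^{\vartheta_m},$$
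where the upper signs refer to $x\le0$ and the lower signs to $x\ge0$. We omit the right outer line for now. On the rest of the zone, $e^{\vartheta_{m-1}-\vartheta_m}=e^{\beta/\zeta}$ is bounded.

We claim that along any segment of this set, $x_{\mp1}^-$ changes by a small amount times the maximum of $|e^{2\vartheta_m}|$ on the segment. We also claim that, for $m<N$ and $x\le\pi/2$,

$$\psi_m=-i(2\zeta)^{-1/2}e^{\vartheta_m}\left[x_0^-+O(\hbar^{1/2}B_m)\right]. \tag{21}$$

Both claims hold for $m=0$. Assume them for $m-1$.

The main term of $\psi_{m-1}$ changes $x_{\mp1}^-$ by a constant times $\epsilon\int e^{\vartheta_m+\vartheta_{m-1}}x_0^-(\psi_{m-1})\,d\zeta$. The factor $x_0^-(\psi_{m-1})$ has size and total variation $O(B_{m-1})$. Integration by parts therefore gives $O(\epsilon B_{m-1})\max|e^{2\vartheta_m}|$.

The WKB errors and the $\chi_0^-$ component of $\psi_{m-1}$ already carry a factor $\hbar^{1/2}$, and they are integrated against a measure of mass $O(b)$. This proves the first claim.

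The starting values are $x_{-1}^-(-\pi-iY)=0$ and the second value in (20). For $m<N$ the factor $w_m$ is exponentially small. Moving away from these points within $x\le\pi/2$, the modulus $|e^{\vartheta_m}|$ does not decrease. Thus the $\chi_0^-$ component of $\psi_m$ lies within the error of (21). On the rest of the bottom, $x_1^-=O(\hbar^{1/2}B_m)$. The induction is complete.

**The kick.** Write $x_m$ for $x_0^-(\psi_m)$. Inserting (21) in $x_m'=-\epsilon\hbar^{-2}\chi_0^-e^{2iq}\psi_{m-1}$ gives

$$\frac{dx_m}{d\zeta}=\frac{\epsilon}{2V_0}e^{\beta/\zeta}\left[x_{m-1}+O(\hbar^{1/2}B_{m-1})\right]. \tag{22}$$

The coefficient does not depend on $m$. Up to small errors, transport along a contour therefore sends $x_m$ to $\sum_lI^{m-l}x_l/(m-l)!$, where $I=\frac{\epsilon}{2V_0}\int e^{\beta/\zeta}d\zeta$.

The contour from $q_L$ to $q_R$ passes to the right of $\zeta=0$. We close it by the left half of the circle $|\zeta|=\hbar^{-3/2}$, which costs $O(\hbar^{1/2}b)$. The residue gives $I=i\pi\epsilon\beta/V_0=2ib$.

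**The round trip.** Carry the first value in (20) across the top. Since $x_{-1}^-(q_L)$ is small, the mirror image of (7) gives, up to small errors,

$$x_0^-(q_L)=r_m^2X_m,\qquad x_{-1}^+(-\tfrac\pi2+iY)=-iw_mr_m^2X_m. \tag{23}$$

Combining this with the kick, and reading $r_0^2$ as $1$, we obtain

$$(1-r_m^2)X_m=\sum_{l=0}^{m-1}\frac{(2ib)^{m-l}}{(m-l)!}\,r_l^2X_l+O(\hbar^{1/2}bB_{m-1}). \tag{24}$$

**The exits.** At $q=\pi$ we use the last form in (17). By (12) and Lemma 3, its incoming term is $\lesssim\epsilon^m\gamma_{m-1}$, which is within (19). The outgoing coefficient is $c_R=x_1^-/(iw_m)$. At $q=-\pi$ the situation is the mirror image, with $c_L=-x_{-1}^+/(iw_m)$.

First let $E_m\le E_b$. At $\pi+iY$ we have $c_R=-x_0^+$. The top and the upper half of the outer line lie outside the zone, so (20) gives $c_R=r_mX_m$ at $q=\pi$, up to a small error.

On the left, use (22) from $q_L$ to the point $\zeta=-\hbar^{-3/2}$ of the outer line. Here $I=O(\hbar^{1/2}b)$, because the origin is not enclosed. At that point $x_{-1}^-=O(e^{-\hbar^{-3/2}}B_m)$, so $c_L$ equals $x_0^-$ up to a small error. The rest of the way to $-\pi$ lies outside the zone. Thus $c_L=r_m^2X_m$, up to a small error.

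Next let $E_m>E_b$. Transport $x_1^-$ from $q_R$ down to the bottom and on to $\pi-iY$. Its change is small by the first claim above. From there up to $\pi$, the bound on $\chi_1^-\rho_{E_{m-1}}$ increases, so $\sqrt{w_m}\,c_R$ changes by $\lesssim\epsilon^m\gamma_{m-1}$. Transport $x_{-1}^+$ along the mirror route, which avoids the zone. Equations (20) and (23) again give $c_R\simeq r_mX_m$ and $c_L\simeq r_m^2X_m$, with the small errors now divided by $w_m$.

### E. The rate

The outgoing waves satisfy $\mathcal B=0$ up to a relative error $O(\hbar)$. By Lemma 2 and (18), $d_m(\pm\pi)$ is therefore $O(\hbar)$ times the outgoing waves, plus a term of size (19).

Altogether, the amplitudes $(2k_m/\hbar)^{1/2}|\Psi_m|$ at $\pi$ and $-\pi$ are $\sqrt{w_m}\,|r_mX_m|$ and $\sqrt{w_m}\,|r_m^2X_m|$, with errors $O(\hbar^{1/2}\sum_l\gamma_lB_l)$. Using $w^2|r|^2=1-|r|^2$ in (4), together with (14), gives

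$$\Gamma=\frac{w_0}{T}\sum_{m=0}^N\frac{1-|r_m|^4}{w_m}\left[|X_m|^2+O(\hbar^{1/2}B_m^2)\right]. \tag{25}$$

Here we used that $(1-|r_m|^4)/w_m$ is comparable to $\gamma_m^2$.

Dropping the error term in (24) changes $X_m$ by $O(\hbar^{1/2}B_m)$. Let $U_\pm(z)=\sum_m(1\pm r_m^2)X_mz^m$. Then (24) reads
$$U_-=i\tan(bz)\,U_+,\qquad U_+(0)=2.$$
For $0<l<N$, the ratio $(1+r_l^2)/(1-r_l^2)$ equals $i\cot\theta_l$ up to an exponentially small error. We iterate, noting that $\nu\equiv m\pmod 2$ in every nonzero term of (9). This yields

$$|(1-r_m^2)X_m|=2b^m|F_m|. \tag{26}$$

Equations (25) and (26) prove Theorem 1. ∎

## V. The peaks: quantum-classical comparison

The resonant factors in (10) are largest at

$$\Omega=\frac{e_{n'}-e_n}{m\hbar}. \tag{27}$$

The factor $(1-|r|^4)/|1-r^2|^2$ has height $1+2/w^2$ and falls to half of it at $|\sin\theta|=w^2/(2\sqrt{1+w^2})$. Theorem 1 thus resolves the whole profile of every peak much wider than $\hbar^K$. These are the peaks due to levels near the barrier top. For deeper levels it gives the wings; the centers are treated in Sec. VI.

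By (8), Eq. (27) says that $m\Omega/\Delta n$ is the mean of $\omega_0(J)$ between the two quantized tori, where $\Delta n=n'-n$. The first two Taylor terms give the prediction of Refs. [3,4],

$$m\Omega=\Delta n\,\omega_0\left(1+\frac\hbar2\frac{d\omega_0}{dE}\Delta n\right). \tag{28}$$

The remainder is of order $\hbar^2\Delta n^3$. At fixed photon energy $\Delta n\sim1/\hbar$, so it eventually exceeds the spacing of the peaks.

As an illustration, take $V_0=0.048$, $\hbar=0.025$ and $n=3$, as in Ref. [4]. We evaluated the levels by hand from the Bohr–Sommerfeld rule with the standard barrier-top phase [17]. This gives $e_3=0.0363$ and $e_8,\dots,e_{11}=0.0796,\ 0.0866,\ 0.0926,\ 0.0977$. At $e_3$, $\omega_0=0.3905$ and $d\omega_0/dE=-1.54$.

| $\Delta n$ | 5 | 6 | 7 | 8 |
|---|---|---|---|---|
| Peaks reported in Ref. [4] | 1.73 | 2.015 | 2.25 | 2.44 |
| Eq. (27) | 1.73 | 2.01 | 2.25 | 2.46 |
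| Eq. (28) | 1.76 | 2.07 | 2.37 | 2.64 |

This comparison is not part of the proof. In particular, we have not shown that the value $\epsilon=0.005$ of Ref. [4] lies in the range of Theorem 1.

Equation (10) also contains interference. The leading two-photon term vanishes halfway between one-photon resonances, where $\cot\theta_1=0$. A chain of successive one-photon transitions would give only $\prod_l\cot\theta_l$. For $m\ge3$, the other terms of (9) are of the same order and cannot be dropped.

## VI. Assisted versus undriven decay

In this section $\epsilon=\hbar^M$, with any sufficiently large $M$. Put $P_m=|F_m|\prod_{0<l<m}|\sin\theta_l|$ and $s=\min_{m\ge0}|S(e+m\hbar\Omega)|$.

**Corollary.** *In every frequency interval of unit length, outside a subset whose measure tends to zero with $\hbar$, the errors in (10) are of relative size $O(\hbar^{1/4})$, and*

$$-\hbar\ln\Gamma=S(e)+s+O(\hbar\ln\hbar^{-1}). \tag{29}$$

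*Proof.* It suffices to show that $P_m\ge\hbar^{1/8}$ for most $\Omega$. By (24) and (26), $P_m$ is the modulus of a polynomial in the $e^{2i\theta_l}$ with constant term $1/m!$.

Put $\Omega=\Omega_0+\lambda$ with $0\le\lambda\le1$. By (8), $e^{2i\theta_l}=c_le^{ilT(E_l)\lambda}+O(\hbar)$ with $|c_l|=1$. The resulting exponential polynomials in $\lambda$ form a compact family of entire functions. None vanishes identically, since each tends to $1/m!$ as $\lambda\to i\infty$. The set on which one of them is smaller than $2\hbar^{1/8}$ therefore has measure tending to zero, uniformly.

Outside these sets, the $m$th term of (10) equals $w_0\gamma_m^2$ up to powers of $\hbar$. This gives (29). ∎

Without the drive the exponent is $2S(e)$. The term $s$ is $O(\hbar\Omega)$, and it vanishes when an integer number of photons reaches the barrier top. There the driven rate is, to exponential accuracy, the square root of the undriven one, whatever the value of $M$. The enhancement is present between the peaks as well as on them. Reference [4] also asked whether the drive can slow the decay; by (10), at these frequencies it cannot, to leading order.

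We turn to the centers of the narrow peaks. Let $\Omega_0=(e'-e)/(j\hbar)$, where $e'$ is a level and $1\le j\le N-2$. Call this peak *isolated* if, at $\Omega_0$:

- all channels $m\ne0,j$ are nonresonant;
- $P_j$, and the quantities $P_1,\dots,P_{N-j}$ formed from the level $e'$, are at least $\hbar^{1/8}$.

Let $\Gamma'$ be the leading expression (10) for the initial level $e'$, and put
$$g=2\hbar b^j|F_j|\left(\frac{w_0}{w(e')\,T\,T(e')}\right)^{1/2}.$$

**Theorem 2.** *Near an isolated peak there are two Floquet resonances. As $\Omega$ sweeps the window $|\Omega-\Omega_0|\le\varrho/(2j\hbar)$, the smaller of their rates has the maximum*

$$\Gamma_{\rm peak}=\frac{\Gamma'}2\left[1-\mathrm{Re}\sqrt{1-(4g/\hbar\Gamma')^2}\right][1+o(1)]. \tag{30}$$

*Proof.* On the circle of Sec. IV B, channel $j$ stays at a distance of order $\varrho$ from resonance. All estimates of Sec. IV therefore hold there for large $M$, except that the boundary values in channels $m\le j$ are controlled only by (18). These are exponentially smaller than those in channel $j+1$.

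The disc now contains two resonances. Let $v$ and $v'$ be the normalized means of the series started from $e$ in channel $0$ and from $e'$ in channel $j$. They span the space of (generalized) resonant states, and their overlap is $\lesssim\epsilon$. The differential expression $\mathcal H$ whose eigenvalue problem is (3) maps this space to itself.

Let $D'$ be the Cauchy data of $v'$ at $\pm\pi$, and let $E_p=e'-j\Delta$. On the circle, $1-r_j^2\simeq-iT(e')(E-E_p)/\hbar$. By (24) and the isolation conditions, the dominant amplitudes are $X_j$ times those of the series started from $e'$. By (14) and (26), the Cauchy data of the normalized $\Psi(E)$ are then
$$\frac{\hat g}{E-E_p}\,[D'+o(|D'|)],\qquad|\hat g|=g.$$

The vector $(\mathcal H-\tilde e)v$ is the mean of $(E-\tilde e)\Psi(E)$, so its data are $\hat g[D'+o(|D'|)]$. The data of $v$ itself are $O(g|D'|/\varrho)$. Write $(\mathcal H-\tilde e)v=\mu v+\mu'v'$. Since $\mu\lesssim\epsilon$, comparison of the data gives $\mu'=\hat g[1+o(1)]$.

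Orthonormalize the pair, keeping $v$. By Green's identity, $i(\mathcal H-\mathcal H^\dagger)/\hbar$ is the matrix of the outgoing current. Hence
$$|\mathcal H_{21}|\simeq g,\qquad\mathcal H_{12}-\overline{\mathcal H_{21}}\lesssim g\Gamma',\qquad\mathrm{Im}\,\mathcal H_{11}\lesssim g^2\Gamma',\qquad\mathrm{Im}\,\mathcal H_{22}\simeq-\tfrac12\hbar\Gamma'.$$
Since $g$ and $\Gamma'$ are exponentially small, the second and third quantities change the rates by $o(\Gamma_{\rm peak})$.

The detuning $\mathrm{Re}(\mathcal H_{11}-\mathcal H_{22})$ is continuous and changes sign in the window. For the remaining $2\times2$ matrix, the smaller rate is largest at zero detuning, where it equals (30). ∎

The height is comparable to $\min(\Gamma',\,g^2/\hbar^2\Gamma')$. Its exponent is therefore

$$\max\{S(e')+s,\ S(e)-2S(e')-s\}\ \ge\ \tfrac13[S(e)+s], \tag{31}$$

with equality when $3S(e')=S(e)-2s$. So an isolated peak cannot lower the exponent below one sixth of its undriven value. It reaches that limit if $s=0$ and $S(e')=S(e)/3$.

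## VII. Conclusions

For the driven well of Ref. [4], the approximate rule for the peak positions has been replaced by a formula for the decay rate itself, with a proved error bound and no adjustable quantity. The formula follows from a round trip around the well in the complex plane, during which the drive acts as a single kick. It shows that the drive halves the Gamow exponent at most frequencies, up to the term $s$, and it yields the heights of isolated peaks.

The results require a fixed photon energy and $\epsilon\le\hbar^M$, with an exponent $M$ that we have not optimized. The classical island chains are then much smaller than a Planck cell. The limit $\hbar\to0$ at fixed $\Omega$ and $\epsilon$, which Refs. [5–8] treat approximately, is not covered.
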